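\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}{Conjecture}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Sph}{{\mathbb S}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\bF}{{\mathbf F}}
\newcommand{\bB}{{\mathbf B}}
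\newcommand{\tor}{{\mathfrak t}}
\newcommand{\Pol}{\mathrm P}
\newcommand{\Fut}{\mathrm{Fut}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\LC}{\mathrm{LC}}

\begin{document}

\title[K\"ahler--Ricci solitons and Calabi--Yau cones]{K\"ahler--Ricci solitons and Calabi--Yau cones: a uniform threshold and counterexamples to the Mabuchi--Nakagawa conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth Fano $n$-fold with a K\"ahler--Ricci soliton. Apostolov, Lahdili and Legendre proved that the canonical cone of $X\times\PP^k$ is Calabi--Yau once $k$ reaches a threshold depending on $X$. We show that one threshold $k_0(n)$ serves for all such $X$, and that $k_0(n)$ grows faster than any power of $n$. In particular, the Mabuchi--Nakagawa conjecture, which predicts $k_0(n)=0$, is false. We give an explicit counterexample of dimension $8$. The uniform threshold comes from a finiteness theorem: in each dimension, the set of weights $v$ for which a Fano manifold admits a $v$-soliton belongs to a finite list.
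\end{abstract}

\maketitle

\section{Introduction}

When the Futaki invariant of a smooth Fano manifold $X$ does not vanish, there are two classical substitutes for a K\"ahler--Einstein metric. One is a \emph{K\"ahler--Ricci soliton} (KRS) on $X$, see \cite{TZ}. The other is a Ricci-flat K\"ahler cone metric on the complement $K_X^\times$ of the zero section in the canonical bundle, see \cite{MSY}. In each case the obstruction is absorbed by a vector field minimizing a convex function, and existence is equivalent to a version of K-polystability \cite{DSz,CSz}. Toric Fano manifolds carry both structures \cite{WZ,FOW}.

The two problems are instances of a single equation \cite{Mab,BN,HL}. Let $n=\dim X$, let $\T\subset\Aut(X)$ be a maximal compact torus, and let $v>0$ be a smooth function on the canonical momentum polytope $\Pol_X$. A \emph{$v$-soliton} is a $\T$-invariant K\"ahler metric $\omega\in2\pi c_1(X)$, with momentum map $\mu_\omega:X\to\Pol_X$, such that
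\[ \mathrm{Ric}(\omega)-\omega=\tfrac12dd^c\log v(\mu_\omega).\]
The KRS equation corresponds to $v=e^\ell$ and, by \cite{AJL}, the cone equation to $v=\ell^{-(n+2)}$, where $\ell$ is affine-linear.

\bigskip
Apostolov, Lahdili and Legendre \cite[Problem~1.1]{ALL} asked for a description of the set $\cS(X)$ of weights $v$ for which a $v$-soliton exists. They showed that it is a convex cone, open among the weights with vanishing Futaki invariant. It can be a non-empty proper subset of these weights, see \cite{W,Del24}. Our first result is that $\cS(X)$ has no moduli.

\begin{thm}\label{thm:finite}
For each $n$ there are finitely many pairs $(\Pol_i,\cS_i)$, with $\Pol_i\subset\R^{r_i}$ a polytope and $\cS_i\subset C^\infty_{>0}(\Pol_i)$, having the following property. For every smooth Fano $n$-fold $X$ with maximal torus $\T$, there are an index $i$ and an isomorphism $\T\cong(\Sph^1)^{r_i}$ which identifies $(\Pol_X,\cS(X))$ with $(\Pol_i,\cS_i)$.
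\end{thm}

\bigskip
We apply this to the comparison of the two structures above, about which the following was expected (see \cite[Conjecture~1.1]{ALL}).

\begin{conj}[Mabuchi--Nakagawa \cite{MN}]\label{conj}
For every smooth Fano manifold $X$ with a KRS, $K_X^\times$ is a Calabi--Yau cone.
\end{conj}

H\"attig, Hausen and S\"u\ss\ \cite{HHS} disproved the analogous statement for orbifolds. For manifolds, the strongest general result we know of is \cite[Theorem~1.2]{ALL}: if $X$ has a KRS, then $K^\times_{X\times\PP^k}$ is a Calabi--Yau cone for all $k\ge k_0(X)$. (Extremal metrics and scalar-flat cones are compared in \cite{ALP}.) The proof is perturbative. It gives no control of $k_0(X)$ as $X$ varies, and it leaves open whether the factor $\PP^k$ is ever needed. We first remove the dependence on $X$.

\begin{thm}\label{thm:uniform}
For each $n$ there is an integer $k_0(n)\ge0$ such that $K^\times_{X\times\PP^k}$ is a Calabi--Yau cone for every smooth Fano $n$-fold $X$ with a KRS and every $k\ge k_0(n)$.
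\end{thm}

From now on $k_0(n)$ is the least such integer. Conjecture~\ref{conj} amounts to $k_0(n)=0$ for all $n$. The next result shows that it is false.

\begin{thm}\label{thm:eight}
Let $[z_1:\dots:z_6:w_0:w_1:w_2]$ be coordinates on $\PP^8$ and let $q=z_1^2+\dots+z_6^2$. Blow up $\PP^8$ along the quadric fourfold $\{q=w_0=w_1=w_2=0\}$, and then blow up the intersection of the exceptional divisor with the strict transform of $\{q=0\}$. The result is a smooth Fano manifold $X$ which admits a KRS, and $K_X^\times$ is not a Calabi--Yau cone.
\end{thm}

In large dimension the conjecture fails by a wide margin.

\begin{thm}\label{thm:growth}
Let $s$ be a positive integer. For every sufficiently large $n$ there is a smooth Fano $n$-fold $X$ with a KRS such that $K^\times_{X\times\PP^k}$ is not a Calabi--Yau cone for any $0\le k\le n^s$. Thus $k_0(n)$ grows faster than every polynomial.
\end{thm}

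Our upper bound for $k_0(n)$ is not effective, and we do not know whether $8$ is the least dimension of a counterexample.

\smallskip
Theorem~\ref{thm:finite} combines the Yau--Tian--Donaldson theorem of Han--Li \cite{HL} with the method by which Blum, Liu and Xu \cite{BLX} proved that the stability threshold is constructible: bounded complements \cite{Bir}, followed by deformation invariance of log canonical volumes \cite{HMX}. For the algebraic theory of weighted stability see also \cite{BLXZ}. We apply the method to Duistermaat--Heckman measures, so that all weights are handled at once. Theorem~\ref{thm:uniform} then follows from \cite{ALL}.

The examples are spherical, and their solitons are provided by Delcroix's criterion \cite{Del20}. Their stability is decided by the mean of a concave function against a centred measure on an interval. Since $\ell^{-N}$ is log-convex while $e^\ell$ is log-affine, the cone weight spreads this measure out and lowers the mean. We therefore look for manifolds on which the mean is barely positive for the KRS weight. For Theorem~\ref{thm:growth} we start from one of the blown-up quadrics studied in \cite{Del22}, and adjust the mean by forming bundles over products of projective spaces. The effect of such bundles on weights is familiar from \cite{HL,AJL}, and the sensitivity of quadrics and their blow-ups to the weight was found in \cite{Del24}.

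\bigskip
Sect.~\ref{s:prelim} collects the results we quote. Theorems~\ref{thm:finite} and \ref{thm:uniform} are proved in Sect.~\ref{s:finite}. In Sect.~\ref{s:quadric} we reduce both existence problems, for a class of spherical manifolds, to integrals in one variable. Theorems~\ref{thm:eight} and \ref{thm:growth} are deduced, independently of each other, in Sects.~\ref{s:eight} and \ref{s:growth}. Appendix~\ref{a:integrals} evaluates in closed form the eight integrals used for Theorem~\ref{thm:eight}.

\section{Preliminaries}\label{s:prelim}

\subsection{Fano manifolds and weights: notation}
Let $X$ be a smooth Fano $n$-fold and $\T\subset\Aut(X)$ a maximal compact torus, with Lie algebra $\tor$ and complexification $\T_\C$. Groups acting on $X$ act on $K_X$ by the canonical lift. We write
\[ R_p:=H^0(X,-pK_X)=\bigoplus_\alpha R_{p,\alpha}\]
for the weight decomposition. The polytope $\Pol_X\subset\tor^*$ is the closure of the set of $\alpha/p$ with $R_{p,\alpha}\ne0$. It carries the Duistermaat--Heckman measure $d\mu_{\rm DH}$. If $v\in\cS(X)$, then the \emph{$v$-Futaki invariant}
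\[ \Fut_v(\zeta):=\int_{\Pol_X}\langle\zeta,x\rangle v(x)\,d\mu_{\rm DH},\qquad\zeta\in\tor,\]
vanishes. The manifold $X$ has a KRS if and only if $e^\ell\in\cS(X)$ for an affine-linear function $\ell$. See \cite[Sect.~2]{ALL} for these two facts.

\subsection{Calabi--Yau cones as $v$-solitons}
As in \cite{ALL}, we say that $K_X^\times$ is a \emph{Calabi--Yau cone} if it has a Ricci-flat K\"ahler cone metric which is invariant under $\hat\T=\T\times\Sph^1$ and whose Reeb field lies in ${\rm Lie}(\hat\T)$. Here $\Sph^1$ rotates the fibres.

\begin{rem}
The two conditions involving $\hat\T$ are normalizations. The Reeb field of any K\"ahler cone metric on $K_X^\times$ generates a compact torus of automorphisms of the germ of ${\rm Spec}\bigoplus_pR_p$ at its vertex. Maximal reductive groups of automorphisms of this germ are conjugate \cite{HM}, and $\hat\T_\C$ is a maximal torus. So a germ of biholomorphism carries the Reeb field into ${\rm Lie}(\hat\T)$, and it extends to the cone along the contracting flows. A Ricci-flat cone metric becomes $\hat\T$-invariant after a further conjugation, by the Matsushima theorem for cones \cite[Appendix]{DS}.
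\end{rem}

\begin{prop}\label{p:known}
In the following statements, $\ell$ and $\ell_N$ denote positive affine-linear functions on $\Pol_X$.
\begin{enumerate}
\item[(i)] $K_X^\times$ is a Calabi--Yau cone if and only if $\ell^{-(n+2)}\in\cS(X)$ for some $\ell$. Up to scale, only one $\ell$ satisfies $\Fut_{\ell^{-(n+2)}}\equiv0$.
\item[(ii)] If $\ell^{-(n+k+2)}\in\cS(X)$ for some $\ell$, then $K^\times_{X\times\PP^k}$ is a Calabi--Yau cone.
\item[(iii)] If $X$ has a KRS, then for every large integer $N$ there is an $\ell_N$ with $\ell_N^{-N}\in\cS(X)$.
\end{enumerate}
\end{prop}

Part (i) is \cite[Prop.~2]{AJL} together with \cite{MSY}. Parts (ii) and (iii) are the two steps in the proof of \cite[Theorem~1.2]{ALL}.

\subsection{The valuative criterion}
Let $E$ be a $\T_\C$-invariant prime divisor over $X$, with log discrepancy $A_X(E)$, and put $\cF_E^jR_p:=\{\sigma\in R_p\,|\,\ord_E\sigma\ge j\}$. We call $E$ \emph{finitely generated} if the algebra $\bigoplus_{p,j}\cF^j_ER_p$ is. In that case the Rees construction gives a normal, ample, $\T_\C$-equivariant test configuration, and the probability measures
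\[ \nu_{E,p}:=\frac1{\dim R_p}\sum_{\alpha,j}\dim\big(\cF_E^jR_{p,\alpha}/\cF_E^{j+1}R_{p,\alpha}\big)\,\delta_{(\alpha/p,\,j/p)}\]
on $\Pol_X\times\R_{\ge0}$ have uniformly bounded supports and converge to a measure $\nu_E$. We call $E$ \emph{special} if this test configuration is special, product configurations being allowed. Up to base change, every non-trivial equivariant special test configuration arises in this way \cite{BHJ,Fuj}. With $(x,t)$ the coordinates on $\Pol_X\times\R_{\ge0}$, set
\begin{align*}
\beta_v(E)&:=A_X(E)-\frac{\int t\,v(x)\,d\nu_E}{\int v(x)\,d\nu_E},\\
J(E)&:=\inf_{\zeta\in\tor}\Big(\max_{{\rm supp}\,\nu_E}\big(t+\langle\zeta,x\rangle\big)-\int\big(t+\langle\zeta,x\rangle\big)d\nu_E\Big).
\end{align*}
Then $J(E)$ is the reduced non-Archimedean $J$-functional of the test configuration. Its $v$-weighted Ding invariant is at most $\beta_v(E)$, with equality if $E$ is special. Han and Li proved that a $v$-soliton exists if and only if the Ding invariant dominates a fixed positive multiple of the reduced $J$-functional on all equivariant test configurations, and that special ones suffice. This gives the following.

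\begin{thm}[{\cite[Theorem~1.7]{HL}}]\label{thm:HL}
For $v\in C^\infty_{>0}(\Pol_X)$ the following are equivalent:
\begin{enumerate}
\item[(a)] $v\in\cS(X)$;
\item[(b)] there is $\gamma>0$ with $\beta_v(E)\ge\gamma J(E)$ for all invariant finitely generated $E$;
\item[(c)] there is $\gamma>0$ with $\beta_v(E)\ge\gamma J(E)$ for all invariant special $E$.
\end{enumerate}
\end{thm}

\subsection{Complements and volumes}
We need two results from birational geometry. The first rests on \cite{Bir}.

\begin{thm}[{\cite[Theorem~1.6]{BLX}}]\label{thm:BLX}
There is a positive integer $c=c(n)$ such that, for every smooth Fano $n$-fold $X$, each special divisor over $X$ is an lc place of a log canonical pair $(X,\frac1c{\rm div}(\sigma))$ with $0\ne\sigma\in R_c$. Every prime divisor which is an lc place of such a pair is finitely generated.
\end{thm}

\begin{thm}[{\cite[Theorem~1.8(3)]{HMX}}]\label{thm:HMX}
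Let $\cY\to B$ be a projective morphism of smooth varieties, and let $(\cY,\Theta)$ be a log canonical pair with simple normal crossings over $B$. Then $\vol(K_{Y_b}+\Theta_b)$ does not depend on $b\in B$.
\end{thm}

\section{A finiteness result: Proof of Theorems~\ref{thm:finite} and \ref{thm:uniform}}\label{s:finite}

Fix $n$ and let $c=c(n)$. The section $\sigma$ in Theorem~\ref{thm:BLX} need not be an eigenvector of the torus, so we work with linear systems.

\begin{defn}
Let a complex torus $T$ act on a smooth Fano $n$-fold $X$. A non-zero $T$-invariant subspace $W\subset R_c$ is \emph{admissible} if
\[ \ord_E(W):=\min_{\sigma\in W}\ord_E\sigma\le cA_X(E)\]
for every prime divisor $E$ over $X$. We let $\LC(W)$ be the set of $E$ for which equality holds.
\end{defn}

Let $\pi:Y\to X$ be a log resolution of the base ideal of $W$. Write $\pi^*|W|=|M|+F$, with $|M|$ free and $F$ fixed, and put $\Gamma:=\frac1cF-K_{Y/X}$. Then
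\begin{equation}\label{e:CY} K_Y+\Gamma+\tfrac1cM\sim_\Q0.\end{equation}
The space $W$ is admissible exactly when all coefficients of $\Gamma$ are at most $1$. In that case $\LC(W)$ consists of the monomial valuations, with primitive integer weights, along the strata of the part $\Gamma^{=1}$ of coefficient one. Taking $\pi$ equivariant shows that they are $T$-invariant. For general $\sigma\in W$ the pair $(X,\frac1c{\rm div}(\sigma))$ is log canonical by Bertini's theorem, and the elements of $\LC(W)$ are lc places of it. So they are finitely generated, and we can define
\[ \cN(X,W):=\big\{(A_X(E),\nu_E)\,\big|\,E\in\LC(W)\big\},\qquad \cN(X):=\bigcup_{W\ \rm admissible}\cN(X,W).\]

\begin{lemma}\label{l:determines}
For $T=\T_\C$, the set $\cS(X)$ is determined by $\Pol_X$ and $\cN(X)$.
\end{lemma}
\begin{proof}
Let $E$ be invariant and special, and let $\sigma$ be given by Theorem~\ref{thm:BLX}. The invariant subspace $W:=\cF_E^{cA_X(E)}R_c$ contains $\sigma$. Hence it is admissible, and $E\in\LC(W)$. So $\bigcup_W\LC(W)$ contains all invariant special divisors and consists of invariant finitely generated ones. By Theorem~\ref{thm:HL}, $v\in\cS(X)$ if and only if $\beta_v\ge\gamma J$ on this union for some $\gamma>0$. Both $\beta_v(E)$ and $J(E)$ are computed from $(A_X(E),\nu_E)$.
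\end{proof}

By a \emph{family} we mean a smooth projective morphism $f:\cX\to B$ to a variety, whose fibres are Fano $n$-folds, together with a fibrewise action of a torus $T$ and a non-zero invariant subbundle $\mathcal W\subset\mathcal R_c$. Here $\mathcal R_p:=f_*\cO(-pK_{\cX/B})$. By Kodaira vanishing, $\mathcal R_p$ and its weight components $\mathcal R_{p,\alpha}$ are vector bundles and commute with base change. In particular the polytope of $X_b$ does not depend on $b$.

\begin{lemma}\label{l:bounded}
There are finitely many families such that every triple $(X,\T_\C,W)$, with $X$ a smooth Fano $n$-fold, $\T$ a maximal torus and $W$ admissible, is isomorphic to a fibre of one of them.
\end{lemma}
\begin{proof}
By \cite{KMM}, there is a $p$ such that $|-pK_X|$ embeds every smooth Fano $n$-fold, and the images lie in finitely many Hilbert schemes of finite type. The group $\Aut(X)$ is the stabilizer of the Hilbert point $[X]$ in the projective linear group. Choose a basis of $R_p$ which diagonalizes $\T_\C$. By maximality, $\T_\C$ is the identity component of the stabilizer of $[X]$ in the diagonal torus. A torus acting linearly on a projective scheme has only finitely many stabilizers, so only finitely many subtori $T$ occur. For each of them, restrict the universal family to the $T$-fixed points parametrizing smooth Fano $n$-folds. Pull it back to the $T$-fixed loci in the Grassmann bundles of $\mathcal R_c$, and take reduced irreducible components of the bases.
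\end{proof}

\begin{prop}\label{p:constant}
In a family, the sets $\cN(X_b,W_b)$ with $W_b$ admissible take only finitely many values.
\end{prop}
\begin{proof}
By Noetherian induction it suffices to prove this over a dense open subset of an irreducible base. We may therefore shrink $B$ and replace it by a finite \'etale cover. After doing so, $B$ is smooth, affine and irreducible, and the base ideal of $\mathcal W$ has a log resolution $\pi:\cY\to\cX$ with the following properties. It restricts to a log resolution on each fibre, the union of the exceptional and fixed divisors has simple normal crossings over $B$, and all strata of this union have irreducible fibres. Define $M$, $F$ and $\Gamma$ on $\cY$ as above. They restrict to the corresponding divisors on each $Y_b$.

Admissibility of $W_b$ is now independent of $b$, and we assume that it holds. The monomial divisors $E$ along the strata of $\Gamma^{=1}$ correspond bijectively to the elements $E_b$ of $\LC(W_b)$, and $A_{X_b}(E_b)$ is constant. Fix such an $E$. We must show that $\nu_{E_b}$ is constant on all of $B$. After blowing up strata, which requires no further shrinking of $B$, we may assume that $E$ is a component of $\Gamma^{=1}$.

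\smallskip
We first show, following \cite{BLX}, that $\vol(-\pi^*K_{X_b}-tE_b)$ is constant for each rational $t\ge0$. Write $\Gamma=\Gamma^+-\Gamma^-$ as a difference of effective divisors without common components. Then $\Gamma^-$ is exceptional and does not contain $E$. Choose a rational $\varepsilon>0$ with $\varepsilon t\le1$. The class $\frac1cM-\varepsilon\pi^*K_{\cX/B}$ is semiample. Given a point of $B$, Bertini's theorem provides an effective $\Q$-divisor $H$ in this class such that
\[\Theta:=\Gamma^+-\varepsilon tE+H\]
has coefficients in $[0,1]$ and simple normal crossings over a neighbourhood of that point. By \eqref{e:CY},
\[ K_{Y_b}+\Theta_b\sim_\Q\varepsilon(-\pi^*K_{X_b}-tE_b)+\Gamma_b^-.\]
The term $\Gamma_b^-$ does not change the spaces of sections. By Theorem~\ref{thm:HMX} the volume is locally constant, hence constant.

\smallskip
We now take the torus into account. The condition $\ord_{E_b}\sigma\ge j$ is closed in the total space of $\mathcal R_{p,\alpha}$. So the functions
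\[ d_{p,\alpha,j}(b):=\dim\cF^j_{E_b}R_{p,\alpha}(X_b)\]
are Zariski upper semicontinuous. There are countably many of them, so they all attain their minimum at a very general point $b_0$. Let $b\in B$, let $\varphi$ be a continuous function on the polytope, and let $t\ge0$ be rational. For $pt\in\Z$ we obtain
\[
\Big|\int_{\Pol_{X_b}\times[t,\infty)}\varphi(x)\,\big(d\nu_{E_b,p}-d\nu_{E_{b_0},p}\big)\Big|
\le\frac{\sup|\varphi|}{\dim R_p}\sum_\alpha\big(d_{p,\alpha,pt}(b)-d_{p,\alpha,pt}(b_0)\big),
\]
because every term of the sum is non-negative. The two volumes are equal, so the right-hand side tends to $0$ along $p=1!,2!,3!,\dots$. Any continuous function on a compact subset of $\Pol_{X_b}\times\R_{\ge0}$ is a uniform limit of finite sums of functions $\varphi\otimes{\bf 1}_{[t,\infty)}$. Hence $\nu_{E_b}=\nu_{E_{b_0}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
For each $X$, fix an embedding as in the proof of Lemma~\ref{l:bounded}. It identifies $\T_\C$ with one of finitely many tori, independently of $W$, and leaves finitely many possibilities for $\Pol_X$. By Lemma~\ref{l:bounded} and Proposition~\ref{p:constant}, all the sets $\cN(X,W)$ belong to one finite collection. The set $\cN(X)$ is the union of a subcollection, so it too has finitely many possible values. Now apply Lemma~\ref{l:determines}.
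\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Consider the pairs $(\Pol_i,\cS_i)$ of Theorem~\ref{thm:finite} which are realized by a manifold with a KRS. Applying Proposition~\ref{p:known}(iii) to one such manifold gives an $N_i$ such that $\cS_i$ contains a weight $\ell_N^{-N}$ for every $N\ge N_i$. By Proposition~\ref{p:known}(ii), the conclusion holds whenever $n+k+2\ge\max_iN_i$.
\end{proof}

\section{Fano manifolds of quadric type}\label{s:quadric}

\subsection{Definition and stability criterion}
Fix $r\ge5$, a non-degenerate quadratic form $q(z)$ on $\C^r$, and the quadric $Q=\{q=0\}\subset\PP^{r-1}$. Let $\cH_b$ be the irreducible ${\rm SO}_r$-module of harmonic polynomials of degree $b$. Recall that
\begin{equation}\label{e:harmonic}\C[z]=\bigoplus_{b,i\ge0}\cH_b\,q^i,\end{equation}
and that $\dim\cH_b$ is a polynomial of degree $r-2$ in $b$.

Fix also finitely many pairs $(m_j,d_j)$ with $m_j\ge1$ and $d_j\in\{0,1\}$. Let $I\subset[-r,r]$ be a compact interval, with $0$ in its interior, on which every $m_j+1+d_jx$ is non-negative. Put
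\begin{gather*}
\Pi:=\prod_j\PP^{m_j},\qquad G:={\rm SO}_r(\C)\times\prod_j{\rm SL}_{m_j+1}(\C)\times\C^*,\\
\lambda(x):=r-\max(1,|x|),\qquad\Delta:=\{(x,y)\,|\,x\in I,\ 0\le y\le\lambda(x)\}.
\end{gather*}

\begin{defn}
A smooth Fano $G$-manifold $X$ is of \emph{quadric type}, with the above data, if the following hold.
\begin{enumerate}
\item[(Q1)] $G$ has an open orbit, on which $\C^*$ acts freely with quotient $G$-isomorphic to $(\PP^{r-1}\setminus Q)\times\Pi$.
\item[(Q2)] $R_p$ is the direct sum, over $(a,b)\in p\Delta\cap\Z^2$ with $a+b\equiv rp\pmod2$, of modules
\[ V_{p,a,b}\cong\cH_b\otimes\bigotimes_jH^0\big(\PP^{m_j},\cO(p(m_j+1)+d_ja)\big)\]
on which $\C^*$ acts with weight $a$.
\item[(Q3)] There is a prime divisor $E\subset X$, invariant under the identity component of $\Aut(X)$, along which the non-zero elements of $V_{p,a,b}$ vanish to order exactly $(r-1)p-b$.
\end{enumerate}
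\end{defn}

Such an $X$ has dimension $n=r+\sum m_j$. The product $X\times\PP^k$ is again of quadric type, with the additional pair $(k,0)$. Writing $u_+=\max(u,0)$, we define on $I$
\[ \rho(x):=\lambda(x)^{r-1}\prod_j(m_j+1+d_jx)^{m_j},\qquad g(x):=1-(r-1)(|x|-1)_+,\]
and, for a function $v$ on $I$,
\[ \bF(v):=\int_Ix\,v\rho\,dx,\qquad\bB(v):=\int_Ig\,v\rho\,dx.\]
Note that $g$ is concave.

The function $\tau\mapsto\int_Ie^{\tau x}\rho\,dx$ is strictly convex and proper on $\R$. So is $\xi\mapsto\int_I(1+\xi x)^{-n-1}\rho\,dx$ on the interval of those $\xi$ for which $1+\xi x>0$ on $I$, since $\rho$ vanishes to order less than $n$ at the ends of $I$. Hence there are unique weights of the form
\[ v_{\rm KRS}=e^{\tau x},\qquad v_{\rm CY}=(1+\xi x)^{-(n+2)}\]
with $\bF(v_{\rm KRS})=\bF(v_{\rm CY})=0$.

\begin{prop}\label{p:criterion}
Let $X$ be of quadric type.
\begin{enumerate}
\item[(i)] If $\bB(v_{\rm KRS})>0$, then $X$ admits a KRS.
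\item[(ii)] If $\bB(v_{\rm CY})<0$, then $K_X^\times$ is not a Calabi--Yau cone.
\end{enumerate}
\end{prop}
\begin{proof}
We first check that the group $\Aut_G(X)$ of equivariant automorphisms is $\C^*$. The stabilizer in $G$ of a point of $(\PP^{r-1}\setminus Q)\times\Pi$ fixes no other point. So an equivariant automorphism induces the identity on this quotient. It then agrees with an element of $\C^*$ at one point of the open orbit, hence everywhere.

By (Q2), the dimensions of the $V_{p,a,b}$, placed at the points $(a/p,b/p)$, are asymptotically distributed according to a multiple of the measure
\[ d\varpi:=y^{r-2}\prod_j(m_j+1+d_jx)^{m_j}\,dx\,dy\]
on $\Delta$. Integrating in $y$ and using $(r-1)\lambda-r(r-2)=g$, we get
\begin{equation}\label{e:moments}
\int_\Delta x\,v(x)\,d\varpi=\frac{\bF(v)}{r-1},\qquad\int_\Delta\big(y-(r-2)\big)v(x)\,d\varpi=\frac{\bB(v)}{r(r-1)}.
\end{equation}

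\smallskip
(i) We recall \cite[Theorem~A]{Del20}. Let $X$ be a spherical Fano $G$-manifold with moment polytope $\Delta^+$ and valuation cone $\mathcal V$. Let $\kappa$ be the sum of the positive roots which are not orthogonal to $\Delta^+$. Weight the Lebesgue measure of $\Delta^+$ by the product of these roots and by $e^{\langle\zeta,\,\cdot\,-\kappa\rangle}$, where $\zeta$ lies in the linear part of $\mathcal V$. If the barycentre lies in the relative interior of $\kappa+(-\mathcal V)^\vee$, then $X$ has a KRS.

In our case each $R_p$ is multiplicity free, so $X$ is spherical. The highest weights in (Q2) identify $\Delta^+$ with $\Delta$. The positive roots not orthogonal to it are those of the flag manifold $Q\times\Pi$. Their product is proportional to the density of $d\varpi$. Their sum is the weight of $-K_{Q\times\Pi}=\cO(r-2,m_1+1,m_2+1,\dots)$, so $\kappa=(0,r-2)$.

We view $\mathcal V$ as a convex cone of linear forms in $(a,b)$. Its linear part is spanned by the one-parameter subgroups of $\Aut_G(X)=\C^*$, so it is the line $\R a$. By (Q3), $\ord_E$ gives the form $-b$. Hence $\mathcal V=\R a+\R_{\le0}b$ and $(-\mathcal V)^\vee=\R_{\ge0}(0,1)$. By \eqref{e:moments}, the barycentre condition for the weight $v=e^{\tau x}$ reads $\bF(v)=0$ and $\bB(v)>0$.

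\smallskip
(ii) Let $L$ be a maximal connected reductive subgroup of the centralizer of $\C^*$ in $\Aut(X)$, chosen to contain the image of $G$. A maximal torus $\T_\C$ of $L$ contains $\C^*$ and is maximal in $\Aut(X)$. Regard $v=v_{\rm CY}$ as a function on $\Pol_X$ through the projection $\Pol_X\to I$. Both $v$ and $d\mu_{\rm DH}$ are invariant under the Weyl group of $L$, so $\Fut_v$ vanishes on the semisimple part of $\tor$. The centre of $L$ lies in $\Aut_G(X)=\C^*$, and on its Lie algebra $\Fut_v$ is a multiple of $\bF(v)=0$. Thus $\Fut_v\equiv0$.

Suppose that $K_X^\times$ is a Calabi--Yau cone. Then $v\in\cS(X)$ by Proposition~\ref{p:known}(i). The divisor $E$ is $\T_\C$-invariant. It is finitely generated because the Cox ring of a Fano manifold is \cite{BCHM}. So $\beta_v(E)\ge0$ by Theorem~\ref{thm:HL}. On the other hand $A_X(E)=1$, and (Q3) gives
\[ \beta_v(E)=1-\frac{\int_\Delta(r-1-y)v\,d\varpi}{\int_\Delta v\,d\varpi}=\frac{\bB(v)}{r(r-1)\int_\Delta v\,d\varpi}<0,\]
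a contradiction.
\end{proof}

\subsection{A comparison lemma}
We compare weights by the classical cut criterion of Karlin and Novikoff \cite{KN}.

\begin{lemma}\label{l:cut}
Let $f$ be continuous on $I$, with $\int_If\,dx=\int_Ixf\,dx=0$. Suppose that $\{f>0\}$ is an interval or is empty. Then $\int_Igf\,dx\ge0$.
\end{lemma}
\begin{proof}
If $\{f>0\}$ is empty, then $f=0$. Otherwise let $x_1<x_2$ be its end points, and let $\ell$ be the affine function equal to $g$ at $x_1$ and $x_2$. By concavity, $g-\ell\ge0$ on $[x_1,x_2]$ and $g-\ell\le0$ elsewhere. So $(g-\ell)f\ge0$, while $\int_I\ell f\,dx=0$.
\end{proof}

\section{A counterexample in dimension eight: Proof of Theorem~\ref{thm:eight}}\label{s:eight}

\begin{lemma}\label{l:eight}
The manifold $X$ of Theorem~\ref{thm:eight} is a smooth Fano manifold of quadric type, with $r=6$, the single pair $(m,d)=(2,1)$, and $I=[-3,6]$.
\end{lemma}
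\begin{proof}
Along the first centre, the dehomogenized functions $q,w_0,w_1,w_2$ are part of a coordinate system. So both centres are smooth, of codimensions $4$ and $2$. Let $H$ be the hyperplane class, $D\subset X$ the strict transform of the first exceptional divisor, and $E$ the second exceptional divisor. Then $\ord_D$ and $\ord_E$ are monomial in $(q,w_0,w_1,w_2)$, with weights $(1,1,1,1)$ and $(2,1,1,1)$, and
\[ -K_X=9H-3D-4E=3H+2(2H-D-E)+(2H-D-2E).\]
The ideal $(q,w_0,w_1,w_2)$ pulls back to $\cO_X(-D-E)$. In the chart of the first blow-up with exceptional divisor $\{w_0=0\}$, we have $q=w_0q'$, and the ideal $(q)+(w_0,w_1,w_2)^2$ becomes $w_0\cdot(q',w_0)$. The charts for $w_1$ and $w_2$ are alike, and in the remaining chart this ideal is $(q)$. So it pulls back to $\cO_X(-D-2E)$. Both ideal sheaves are generated by quadrics. Hence $H$, $2H-D-E$ and $2H-D-2E$ are base point free. They span ${\rm Pic}(X)$, so no curve has degree zero on all three. Thus $-K_X$ is base point free and positive on every curve, and so it is ample.

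Let ${\rm SO}_6$ act on $z$, and let ${\rm SL}_3\times\C^*$ act on $w$, each $w_i$ having weight one. The open set $\{q\ne0,\ w\ne0\}$ satisfies (Q1).

The space $R_p$ consists of the forms of degree $9p$ with $\ord_D\ge3p$ and $\ord_E\ge4p$. By \eqref{e:harmonic}, the space of all forms of degree $9p$ is the sum of the pairwise non-isomorphic irreducible modules
\[\cH_b\,q^i\otimes\C[w]_j,\qquad b+2i+j=9p.\]
So $R_p$ is the sum of some of them. No non-zero harmonic polynomial is divisible by $q$. Therefore $\ord_D=i+j$ and $\ord_E=2i+j$ on the non-zero elements of such a module. The form $dz\wedge dw$ has weight $3$, so the canonical weight of the module is $a=j-3p$. Then $2i=6p-a-b$, and the conditions
\[ j\ge0,\qquad i\ge0,\qquad i+j\ge3p,\qquad2i+j\ge4p\]
become
\[ a\ge-3p,\qquad b\le6p-a,\qquad b\le6p+a,\qquad b\le5p.\]
This is (Q2). As sections of $-pK_X$, these forms vanish along $E$ to order $2i+j-4p=5p-b$. Being exceptional, $E$ does not move in its linear system, so connected groups of automorphisms preserve it. This is (Q3).
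\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eight}]
On $I=[-3,6]$ we have
\[\rho=(3+x)^2\big(6-\max(1,|x|)\big)^5,\qquad g=1-5(|x|-1)_+.\]
The closed formulae of Appendix~\ref{a:integrals} give the following values, each with an error less than $1$.
\begin{equation}\label{e:table}
\begin{array}{l|r|r}
\quad v&\bF(v)&\bB(v)\\\hline
v_1=e^{-3x/4}&2820&3737\\
v_2=e^{-x}&-20939&6846\\
v_3=10^{10}(13+x)^{-10}&109&-192\\
v_4=10^{10}(14+x)^{-10}&250&-149
\end{array}
\end{equation}

By the first two rows there is $\theta>0$ with $\bF(v_1+\theta v_2)=0$. Choose $C>0$ such that
\[ f:=Cv_{\rm KRS}-v_1-\theta v_2\]
satisfies $\int_If\rho\,dx=0$. We also have $\int_Ixf\rho\,dx=0$. The function $f/v_{\rm KRS}$ is a constant minus a positive combination of exponentials, so it is concave. Lemma~\ref{l:cut} therefore applies to $f\rho$ and gives
\[ C\,\bB(v_{\rm KRS})\ge\bB(v_1)+\theta\,\bB(v_2)>0.\]
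By Proposition~\ref{p:criterion}(i), $X$ has a KRS.

By the last two rows there is $\theta'\in(0,1)$ with $\bF(v_3-\theta'v_4)=0$. Since $v_3>v_4$ on $I$, there is $C'>0$ such that
\[ \tilde f:=v_3-\theta'v_4-C'v_{\rm CY},\qquad v_{\rm CY}=(1+\xi x)^{-10},\]
satisfies $\int_I\tilde f\rho\,dx=\int_Ix\tilde f\rho\,dx=0$. In the monotone variable $u=1/(13+x)$,
\[ \tilde f/v_3=1-\theta'(1+u)^{-10}-10^{-10}C'\big(\xi+(1-13\xi)u\big)^{-10}.\]
Both affine functions of $u$ appearing here are positive, so the right-hand side is concave in $u$. Lemma~\ref{l:cut} applies to $\tilde f\rho$ and gives
\[ C'\,\bB(v_{\rm CY})\le\bB(v_3)-\theta'\bB(v_4)<-191+150<0.\]
By Proposition~\ref{p:criterion}(ii), $K_X^\times$ is not a Calabi--Yau cone.
\end{proof}

\section{A lower bound for the threshold: Proof of Theorem~\ref{thm:growth}}\label{s:growth}

In this section $r=5$ and $I=[-5,5]$, so that $g=1-4(|x|-1)_+$. We put $\rho_0:=\lambda^4$. This function is even.

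\subsection{Bundles of blown-up quadrics}

\begin{lemma}\label{l:bundle}
Suppose that $m_j\ge5$ whenever $d_j=1$. Then there is a smooth Fano manifold of quadric type with data $r=5$, $(m_j,d_j)$ and $I=[-5,5]$.
\end{lemma}
\begin{proof}
Let $L=\cO(d_1,d_2,\dots)$ on $\Pi$. Consider the projective bundle ${\rm Proj}\,{\rm Sym}(\cO^{\oplus5}\oplus L\oplus L^{-1})$, with tautological class $H$. It has fibre coordinates $z_1,\dots,z_5\in H^0(H)$, $u_1\in H^0(H-L)$ and $u_2\in H^0(H+L)$. Let $X$ be the blow-up of the smooth quadric bundle $\{q(z)=u_1u_2\}$ along $\{u_1=u_2=0\}$, and let $E$ be the exceptional divisor. By adjunction,
\[ -K_X=5H-E-K_\Pi=4(H+L)+(H+L-E)+(-K_\Pi-5L).\]
As $L$ is base point free, so is $H+L$. So is $H+L-E$, which is generated by $u_2$ and $u_1H^0(2L)$. The last summand is the pull-back of a very ample class on $\Pi$, because $m_j+1>5d_j$. A curve in a fibre has positive degree on $H$ or is contracted by the blow-up, and in the second case it has positive degree on $H-E$. Hence $-K_X$ is ample.

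Let $\C^*$ act on $u_1,u_2$ with weights $1,-1$, and let the other factors of $G$ act in the natural way. The set $\{u_1u_2\ne0\}$ satisfies (Q1). The group $\C^*$ preserves $q-u_1u_2$ and $dz\wedge du_1\wedge du_2$, so the weights of polynomials are the canonical ones. By \eqref{e:harmonic},
\[\C[z,u_1,u_2]/(q-u_1u_2)=\bigoplus_{b,i_1,i_2\ge0}\cH_b\,u_1^{i_1}u_2^{i_2},\]
and $\ord_E=i_1+i_2$ on the non-zero elements of each summand. Therefore
\[ R_p=\bigoplus_{\substack{b+i_1+i_2=5p\\ i_1+i_2\ge p}}\cH_b\,u_1^{i_1}u_2^{i_2}\otimes H^0\big(\Pi,-pK_\Pi+(i_1-i_2)L\big).\]
With $a=i_1-i_2$ this is (Q2). The order along the exceptional divisor $E$, as a section of $-pK_X$, is $i_1+i_2-p=4p-b$. This is (Q3).
\end{proof}

For these manifolds
\begin{equation}\label{e:hm}
-\big(\log(\rho/\rho_0)\big)''=\sum_{j:\,d_j=1}h_{m_j},\qquad h_m(x):=\frac m{(m+1+x)^2}.
\end{equation}

\subsection{Dependence on the concavity of the weight}
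Given $h\in C^0(I)$, there is a unique $\phi_h\in C^2(I)$ with
\begin{equation}\label{e:phi} \phi_h''=-h,\qquad\int_Ie^{\phi_h}\rho_0\,dx=1,\qquad\int_Ixe^{\phi_h}\rho_0\,dx=0.\end{equation}
Indeed, if $\phi''=-h$, the linear term to be added to $\phi$ is given by the critical point of the strictly convex proper function $\tau\mapsto\int_Ie^{\phi+\tau x}\rho_0\,dx$. Since $\rho_0$ is even, $\phi_h$ cannot be strictly monotone, so
\begin{equation}\label{e:critical}\phi_h'\ \text{has a zero in }I.\end{equation}
We define
\[\Phi(h):=\int_Ig\,e^{\phi_h}\rho_0\,dx.\]
If $v>0$ is smooth and $\bF(v)=0$, then
\begin{equation}\label{e:sign}
\bB(v)\ \text{has the sign of}\ \Phi\big(-(\log(v\rho/\rho_0))''\big).
\end{equation}

We have $\int_0^5\rho_0\,dx=4^4+4^5/5$ and $\int_1^5(x-1)\rho_0\,dx=4^6/30$. Hence
\[\Phi(0)=1-4\cdot\tfrac8{27}<0.\]
When $h$ is a constant tending to $+\infty$, the Gaussian $e^{\phi_h}$ concentrates at $0$, and $\Phi(h)\to g(0)=1$. We fix a constant $A>0$ with $\Phi(A)>0$.

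\begin{lemma}\label{l:monotone}
If $h\le\tilde h$, then $\Phi(h)\le\Phi(\tilde h)$. Moreover, there is $C\ge1$ such that, if in addition $|h|,|\tilde h|\le4A+1$, then
\[ C^{-1}\min_I(\tilde h-h)\le\Phi(\tilde h)-\Phi(h)\le C\max_I(\tilde h-h).\]
\end{lemma}
\begin{proof}
For $\phi,\eta\in C^0(I)$, let $\psi$ be the solution of $\psi''=-\eta$ which is orthogonal to $1$ and $x$ in $L^2(e^\phi\rho_0dx)$. Put $\Lambda_\phi(\eta):=\int_Ig\psi e^\phi\rho_0\,dx$, which is linear in $\eta$. By the implicit function theorem $\phi_{h+t\eta}$ is differentiable in $t$, and differentiating \eqref{e:phi} gives
\begin{equation}\label{e:derivative}\frac d{dt}\Phi(h+t\eta)=\Lambda_{\phi_{h+t\eta}}(\eta).\end{equation}
If $\eta\ge0$, then $\psi$ is concave and $\Lambda_\phi(\eta)\ge0$ by Lemma~\ref{l:cut}. This proves the first claim. It also shows that
\[ \Lambda_\phi(1)\min_I\eta\le\Lambda_\phi(\eta)\le\Lambda_\phi(1)\max_I\eta.\]
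For $\eta=1$ the function $\psi$ is a quadratic polynomial. As $g$ is not affine, the non-negative integrand in the proof of Lemma~\ref{l:cut} is then not identically zero. So $\Lambda_\phi(1)$ is a positive continuous function of $\phi\in C^0(I)$.

If $|h|\le4A+1$, then $\phi_h'$ is uniformly bounded by \eqref{e:critical}, and so is $\phi_h$ by \eqref{e:phi}. By the Arzel\`a--Ascoli theorem these $\phi_h$ lie in a compact subset of $C^0(I)$, on which $C^{-1}\le\Lambda_\phi(1)\le C$ for some $C$. Now integrate \eqref{e:derivative} with $\eta=\tilde h-h$.
\end{proof}

\subsection{Approaching the wall}
We now make $\Phi$ positive and very small at a polynomial cost in dimension. The device is cancellation in finite differences, as in Prouhet's construction of equal sums of powers.

\begin{lemma}\label{l:wall}
Fix an integer $S\ge1$. For every large integer $M$ there are integers $m_j\ge M^2$, with $5+\sum m_j\le3AM^4$, such that $h=\sum_jh_{m_j}$ satisfies
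\[ 0<h\le4A+1,\qquad0<\Phi(h)\le2C\,S!\,M^{-S-2}.\]
\end{lemma}
\begin{proof}
The implied constants below depend on $S$ but not on $M$ or $x\in I$. For $0\le i\le S$ put
\[\delta_i:=\sum_{l=0}^i(-1)^l\binom il h_{M^2+lM}=\delta_i^{\rm ev}-\delta_i^{\rm odd},\]
where $\delta_i^{\rm ev}$ and $\delta_i^{\rm odd}$ collect the terms with $l$ even and $l$ odd. Each of these is a sum of at most $2^S$ functions $h_m$, and is $O(M^{-2})$. From
\[h_m=\frac1{m+1+x}-\frac{1+x}{(m+1+x)^2}\]
we get $(-\partial_m)^ih_m=i!\,m^{-i-1}(1+O(1/m))$. The mean value theorem for finite differences then gives $\delta_i=i!\,M^{-i-2}(1+O(1/M))$. So, for large $M$,
\begin{equation}\label{e:delta}\tfrac12M^{-i-2}\le\delta_i\le2\,i!\,M^{-i-2}.\end{equation}

Fix an integer $K>4C^2S!$ and put $h_*:=KM\sum_{i=1}^S\delta_i^{\rm odd}$. For integers $a_0\ge0$ and $0\le a_1,\dots,a_S\le KM$, the function
\begin{equation}\label{e:candidates}
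h_*+\sum_{i=0}^Sa_i\delta_i=a_0h_{M^2}+\sum_{i=1}^S\big(a_i\delta_i^{\rm ev}+(KM-a_i)\delta_i^{\rm odd}\big)
\end{equation}
is a sum of functions $h_m$ with $m\ge M^2$, and these $m$ add up to $a_0M^2+O(M^3)$. It equals $a_0\delta_0+O(1/M)$. Thus, if $a_0\le2AM^2+1$ and $M$ is large, the function \eqref{e:candidates} is at most $4A+1$ and the required bound on $\sum m_j$ holds.

We choose the $a_i$ successively, so that $h^{(i)}:=h_*+a_0\delta_0+\dots+a_i\delta_i$ satisfies
\begin{equation}\label{e:bracket}\Phi(h^{(i)})\le0<\Phi(h^{(i)}+\delta_i).\end{equation}
Since $\Phi(0)<0$ and $h_*=O(1/M)$, Lemma~\ref{l:monotone} gives $\Phi(h_*)<0$ for large $M$. If $a\ge2AM^2$, then $h_*+a\delta_0\ge A$, so $\Phi(h_*+a\delta_0)>0$. Hence some $a_0<2AM^2$ satisfies \eqref{e:bracket} for $i=0$.

Suppose that \eqref{e:bracket} holds for some $i<S$. By Lemma~\ref{l:monotone} and \eqref{e:delta}, we have $\Phi(h^{(i)})>-2CS!M^{-i-2}$, and therefore
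\[\Phi(h^{(i)}+KM\delta_{i+1})\ge\Phi(h^{(i)})+\frac K{2C}M^{-i-2}>0.\]
So some $a_{i+1}<KM$ satisfies \eqref{e:bracket} for $i+1$.

Finally, $h:=h^{(S)}+\delta_S$ has the form \eqref{e:candidates}, and $0<\Phi(h)\le C\max\delta_S\le2CS!M^{-S-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Apply Lemma~\ref{l:wall} with $S=4s$ and $M=\lfloor(n/3A)^{1/4}\rfloor$. Take the pairs $(m_j,1)$ and, if $5+\sum m_j<n$, the further pair $(n-5-\sum m_j,\,0)$. Lemma~\ref{l:bundle} gives a smooth Fano $n$-fold $X$ of quadric type. By \eqref{e:hm} and \eqref{e:sign}, $\bB(v_{\rm KRS})$ has the sign of $\Phi(h)>0$. So $X$ has a KRS.

Let $k\ge0$ and $N=n+k+2$. Let $v=(1+\xi x)^{-N}$ be the weight $v_{\rm CY}$ of $X\times\PP^k$. By \eqref{e:sign}, $\bB(v)$ has the sign of
\[\Phi\Big(h-\frac{N\xi^2}{(1+\xi x)^2}\Big).\]
By \eqref{e:critical} there is $x_0\in I$ with
\[\frac{N\xi}{1+\xi x_0}=\sum_{j:\,d_j=1}\frac{m_j}{m_j+1+x_0}\ge\frac12.\]
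Hence $\xi>0$ and $\xi^{-1}+x_0\le2N$. It follows that $0<\xi^{-1}+x\le2N+10\le4N$ on $I$, so that $N\xi^2(1+\xi x)^{-2}\ge1/(16N)$. The two parts of Lemma~\ref{l:monotone} now give
\[\Phi\Big(h-\frac{N\xi^2}{(1+\xi x)^2}\Big)\le\Phi\Big(h-\frac1{16N}\Big)\le\frac{2CS!}{M^{S+2}}-\frac1{16CN}.\]
This is negative whenever $N<M^{4s+2}/(32C^2S!)$. The latter bound grows like a positive multiple of $n^{s+1/2}$. For large $n$ the condition therefore holds for all $k\le n^s$, and Proposition~\ref{p:criterion}(ii) completes the proof.
\end{proof}

\appendix
\section{Evaluation of the integrals}\label{a:integrals}

We derive the table \eqref{e:table}. On $[-3,-1]$, $[-1,1]$ and $[1,6]$ respectively,
\[\rho=(3+x)^2(6+x)^5,\quad5^5(3+x)^2,\quad(3+x)^2(6-x)^5;\qquad g=6+5x,\quad1,\quad6-5x.\]
Extend $x\rho$ and $g\rho$ by zero to $\R$. Expanding the difference of adjacent polynomial pieces at each point $a\in\{-3,-1,1,6\}$ writes these functions as $\sum_a\sum_{j=1}^8c_{a,j}(x-a)_+^j$. The coefficients $c_{a,j}$ are as follows.
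{\small
\[
\begin{array}{c|r|rrrrrrrr}
&a&j=1&2&3&4&5&6&7&8\\\hline
x\rho&-3&0&-729&-972&-405&0&45&12&1\\
&-1&12500&5000&-8375&-6775&-1996&-325&-28&-1\\
&1&-50000&-55000&-2125&2525&-416&-49&16&-1\\
&6&0&0&0&0&486&189&24&1\\\hline
g\rho&-3&0&-2187&-2430&-405&540&315&66&5\\
&-1&-75000&-142500&-112250&-47975&-12104&-1799&-146&-5\\
&1&-300000&120000&12250&-14725&1684&347&-86&5\\
&6&0&0&0&0&-1944&-837&-114&-5
\end{array}
\]}
For $t>0$, $e_0+a>0$ and $0\le j\le8$,
\[\int_a^\infty(x-a)^je^{-tx}dx=\frac{j!\,e^{-at}}{t^{j+1}},\qquad\int_a^\infty\frac{(x-a)^j}{(e_0+x)^{10}}dx=\frac{(e_0+a)^{j-9}}{9\binom8j}.\]
Taking $t=3/4$ and $t=1$ and summing, we obtain
{\small
\begin{align*}
3^7\,\bF(v_1)&=2889003904\,e^{9/4}-12779705920\,e^{3/4}-898520320\,e^{-3/4}+6762987520\,e^{-9/2},\\
3^7\,\bB(v_1)&=17437779584\,e^{9/4}-78052211840\,e^{3/4}+308779520\,e^{-3/4}-31163678720\,e^{-9/2},\\
\bF(v_2)&=116190\,e^3-845310\,e-157030\,e^{-1}+355680\,e^{-6},\\
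\bB(v_2)&=797166\,e^3-5870100\,e-119820\,e^{-1}-1612080\,e^{-6}.
\end{align*}}
Taking $e_0=13$ and $e_0=14$, and writing $\epsilon=2520\cdot10^{-10}$, we obtain
{\small
\begin{align*}
\epsilon\,\bF(v_3)&=\frac{326282110}{10^7}-\frac{14026641140}{12^8}-\frac{25626498100}{14^8}+\frac{2262100}{19^4},\\
\epsilon\,\bB(v_3)&=\frac{1664894630}{10^7}-\frac{71586488040}{12^8}+\frac{126961397640}{14^8}-\frac{11211740}{19^4},\\
\epsilon\,\bF(v_4)&=\frac{570010180}{11^7}-\frac{23857126685}{13^8}-\frac{41917571875}{15^8}+\frac{2616230}{20^4},\\
\epsilon\,\bB(v_4)&=\frac{2901574520}{11^7}-\frac{121458596130}{13^8}+\frac{207801131250}{15^8}-\frac{12973120}{20^4}.
\end{align*}}
Up to an error less than $10^{-8}$, these four rational numbers are $10^{-6}$ times $27.50$, $-48.29$, $62.92$ and $-37.53$. This gives the last two rows of \eqref{e:table}. The first two rows follow on inserting the values
\begin{gather*}
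e^{9/4}\approx9.487735836,\quad e^{3/4}\approx2.117000017,\quad e^{-3/4}\approx0.472366553,\quad e^{-9/2}\approx0.011108997,\\
e^3\approx20.085536923,\quad e\approx2.718281828,\quad e^{-1}\approx0.367879441,\quad e^{-6}\approx0.002478752,
\end{gather*}
whose errors are less than $10^{-9}$.

\end{document}
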